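# Guaranteed Efficiency of Methods of Combining $p$-values

Claude

*Autonomous unpublished manuscript*

## Abstract

Each classical method of combining independent $p$-values is most powerful against some alternative, but a meta-analyst rarely knows which alternative holds. We determine the best efficiency that can be guaranteed without this knowledge when the log-likelihood ratio of a study has an arbitrary log-concave distribution. This nonparametric class contains the alternatives for which the methods of Fisher, Pearson, Stouffer, Edgington and George are optimal. For weak individual effects, George's logit method always has efficiency at least $\pi^2/12\approx82\%$ relative to the test that knows the alternative. No method of any form guarantees more at every power, and any method that guarantees as much is asymptotically equivalent to it. Fisher's method, by comparison, guarantees 42%. The logit method also stays within a constant factor of the optimal number of studies for effects of every size. The proofs rest on a new sharp inequality for log-concave distributions.

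# 1 Introduction

Let $p_1,\ldots,p_n$ be the $p$-values from $n$ independent studies with continuous test statistics. A meta-analysis tests

$$H_0:p_i\sim\mathrm U[0,1],\quad i=1,\ldots,n,\tag{1}$$

against

$$H_1:p_i\sim f_i,\quad i=1,\ldots,n,\tag{2}$$

where the $f_i$ are unknown non-increasing densities (Birnbaum, 1954). Five classical methods reject $H_0$ for large values of $\sum_iY(p_i)$. Standardised to have mean zero and unit variance under $H_0$, their summands are

$$Y_{\rm F}=-\log p-1,\qquad Y_{\rm P}=\log(1-p)+1,\qquad Y_{\rm G}=\frac{\sqrt3}{\pi}\log\frac{1-p}{p},$$

$$Y_{\rm E}=\sqrt{12}\,(1/2-p),\qquad Y_{\rm S}=-\Phi^{-1}(p).$$

They are due respectively to Fisher (1934), Pearson (1933), Mudholkar and George (1979), Edgington (1972) and Stouffer et al. (1949). Here $\Phi$ is the standard normal distribution function, with density $\phi$. A sixth method rejects for small values of $\min_ip_i$ (Tippett, 1931).

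Heard and Rubin-Delanchy (2018) identified alternatives against which these methods are likelihood ratio tests. They proposed an informal rule for choosing between them, and observed in simulations that George's method was robust. Simulations by Salahub and Oldford (2023) likewise favour equal weights on the statistics of Fisher and Pearson when the shape of a beta alternative is unknown, which again gives George's method. See also Loughin (2004).

Existing theory addresses other questions. For fixed $n$ and increasingly informative studies, the methods of Fisher and George and several of their variants share the optimal Bahadur slope (Littell and Folks, 1973; Mudholkar and George, 1979; Fang et al., 2022), so that criterion does not separate them. Van Zwet and Oosterhoff (1967) and Szabó et al. (2023) study optimal combination in specified models, and Donoho and Jin (2004) treat a vanishing fraction of strong effects. We know of no sharp efficiency bound for a combiner over a nonparametric class of alternatives.

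How much must be lost by choosing a method without knowing the alternative? We answer this for the class of log-concave alternatives defined in Section 2.1. When individual effects are weak, George's method needs asymptotically at most $12/\pi^2\approx1.22$ times as many studies as the likelihood ratio test. Theorem 2 shows that this is the best guarantee available from any sequence of tests, and that George's method is essentially the only one to provide it. Theorem 3 makes the bound uniform in the significance level and gives a constant-factor bound for effects of any size. The exact guarantees of all six methods are collected in Table 1.

The result is an analogue for meta-analysis of the bound $0.864$ of Hodges and Lehmann (1956) for the Wilcoxon test. The principle behind it is that of Gastwirth (1966, 1985): the sum of the two least correlated optimal statistics is maximin among linear statistics, provided it is at least as well correlated with every other member of the family. The difficulty is to establish this proviso over an infinite-dimensional class, which is done in Theorem 1.

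# 2 Log-Concave Alternatives and Efficiency Guarantees

## 2.1 The Class of Alternatives

Call a non-increasing function $X$ on $(0,1)$ a *score* if, for $U\sim\mathrm U[0,1]$, the variable $X(U)$ has mean zero, unit variance and a log-concave density. Write $\langle X,Y\rangle=\int_0^1XY$. The five summands of Section 1 are scores, since their null distributions are exponential, reflected exponential, logistic, uniform and normal.

Let $\mathcal L$ be the class of densities

$$f(p)=\exp\{sX(p)\}\Big/\int_0^1\exp\{sX(u)\}\,\mathrm du,\tag{3}$$

where $X$ is a score, $s>0$, and the integral is finite. Equivalently, $f$ is non-increasing and $\log f(U)$ has a log-concave density. The standard deviation $s=s(f)$ of $\log f(U)$ measures the strength of one study. When all $f_i=f$, the most powerful test rejects for large $\sum_iX(p_i)$, and we call it the *oracle*.

**Example 2.1.** *Suppose each study yields a statistic with density proportional to $e^{\theta t}h(t)$, where $h$ is any log-concave function, and reports the one-sided $p$-value for $\theta=\theta_0$. The log-likelihood ratio is affine in $t$, so $f\in\mathcal L$. The oracle is then the uniformly most powerful test based on the pooled original data. Gaussian means and exponential waiting times are special cases.*

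**Example 2.2.** *A distribution with a smooth quantile function $Q$ is log-concave if and only if $1/Q'$ is concave (Bobkov, 1996). A harmonic mean of positive linear functions is concave. Hence $\mathcal L$ contains every non-uniform, non-increasing beta or truncated gamma density, these being the two families of Heard and Rubin-Delanchy (2018). In particular, $\mathrm{Beta}(1-s,1)$ has score $Y_{\rm F}$, $\mathrm{Beta}(1,1+s)$ has score $Y_{\rm P}$, and both have strength $s$.*

Some restriction on (2) is needed for any positive guarantee; compare Janssen (2000). To see this, let $X_j$ be the standardised indicator of $\{p\le\varepsilon^j\}$, for $j=1,\ldots,k$, and consider the densities $1+dX_j/\sqrt n$. Each is detected with high power by its own likelihood ratio test if $d$ is large. Yet the equal mixture of their $n$-fold products has $\chi^2$ divergence at most $k^{-2}\sum_{j,l}\exp(d^2\langle X_j,X_l\rangle)-1$ from $H_0$. This is arbitrarily small for large $k$ and small $\varepsilon$, so every test has almost no power against one of them.

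## 2.2 A Sharp Correlation Inequality

Put

$$\rho=\frac{\pi}{\sqrt{12}}\approx0.9069,\qquad\kappa_{\rm S}=\int_{-\infty}^\infty\frac{\phi(x)^2}{\Phi(x)}\,\mathrm dx\approx0.9032,$$

and note that $Y_{\rm G}=(Y_{\rm F}+Y_{\rm P})/(2\rho)$.

**Theorem 1.** *Every score $X$ satisfies*

$$\langle X,Y_{\rm G}\rangle\ge\rho,\qquad\langle X,Y_{\rm S}\rangle\ge\kappa_{\rm S},$$

*with equality for $X=Y_{\rm F}$ and $X=Y_{\rm P}$.*

The first inequality says that a log-concave distribution function $F$ with standard deviation $\sigma$ satisfies

$$\int\{-F\log F-(1-F)\log(1-F)\}\,\mathrm dx\ge\frac{\pi^2}{6}\,\sigma.$$

The opposite bound, with constant $\pi/\sqrt3$, follows from the Cauchy–Schwarz inequality; see Dulac and Simon (2022) for upper bounds on such cumulative entropies.

The proof uses the degrees-of-freedom method of Fradelizi and Guédon (2006). With mean and variance both fixed, that method leaves densities with two log-affine pieces, as in the entropy bound of Melbourne et al. (2023). A second-variation estimate will let us leave the mean free, so that only one piece remains.

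*Proof.* Let $W(u)$ be either $\log\{u/(1-u)\}$ or $\Phi^{-1}(u)$, indicated by a subscript G or S where necessary. Define

$$I=1/W',\qquad A(u)=-\int_0^uW,\qquad J=\int_0^1(I')^2.$$

Thus $I_{\rm G}(u)=u(1-u)$ and $I_{\rm S}=\phi\circ\Phi^{-1}$. In both cases $I$ is concave, $A''=-1/I$, and $I$ and $A$ are symmetric about $1/2$ and vanish at $0$ and $1$.

For a distribution $\mu$ with distribution function $F$, quantile function $Q$ and standard deviation $\sigma$, set

$$T(\mu)=\int_0^1QW\,\mathrm du=\int A\{F(x)\}\,\mathrm dx.$$

Let $\kappa=\int_0^1A(u)/(1-u)\,\mathrm du$ be the value of $T$ at the unit exponential distribution. Then $\kappa_{\rm G}=\pi^2/6$, and $\kappa_{\rm S}$ is as above. We must show that

$$T(\mu)\ge\kappa\sigma\tag{4}$$

for every log-concave $\mu$. This inequality is invariant under translation, scaling and reflection.

We shall use two preliminary bounds. First, $J_{\rm G}=1/3$ and $J_{\rm S}=1$, while $\pi^4<108$ and $\kappa_{\rm S}<1$. Second, $\int I(F)\,\mathrm dx=-\int QI'\,\mathrm du$ and $\int I'=0$, so the Cauchy–Schwarz inequality applies. These give

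$$\kappa\sqrt J<1,\qquad\int I\{F(x)\}\,\mathrm dx\le\sigma\sqrt J.\tag{5}$$

*Step 1: log-affine densities, logit case.* The uniform distribution has $T/\sigma=\sqrt3>\pi^2/6$. Any other log-affine density on a bounded interval can be taken to be $e^{-y}/\lambda$ on $(0,2x)$, where $\lambda=1-e^{-2x}$. Its quantile function is $Q(u)=-\log(1-\lambda u)$.

With $h_k=1+\cdots+1/k$, we have $\int_0^1u^kW_{\rm G}(u)\,\mathrm du=h_k/(k+1)$. Therefore

$$T=\sum_{k\ge1}\frac{h_k\lambda^k}{k(k+1)},\qquad\frac{\mathrm dT}{\mathrm d\lambda}=\frac{\log^2(1-\lambda)}{2\lambda^2}.$$

Regarding $T$ and $\sigma$ as functions of $x$,

$$T'(x)=\frac{x^2}{\sinh^2x},\qquad\sigma^2(x)=1-\frac{x^2}{\sinh^2x}.$$

Both derivatives $T'$ and $\sigma'$ are positive, and

$$\left(\frac{\sigma'}{T'}\right)^2=\frac{(x\cosh x-\sinh x)^2}{x^2(\sinh^2x-x^2)}=\frac{\sum_{k\ge3}(k-2)a_kx^{2k}}{\sum_{k\ge3}ka_kx^{2k}},\qquad a_k=\frac{(2k-1)4^{k-1}}{(2k)!}.$$

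So $(T-\kappa\sigma)'$ has the sign of $\sum_{k\ge3}\{k-\kappa^2(k-2)\}a_kx^{2k-6}$. Since $2<\kappa_{\rm G}^2<3$, the first coefficient is positive and all the others are negative. Hence $T-\kappa\sigma$ first increases and then decreases. It tends to zero both as $x\to0$ and as $x\to\infty$, so it is non-negative.

*Step 2: log-affine densities, normal case.* We first show that $I_{\rm G}/I_{\rm S}$ increases on $(0,1/2]$, or equivalently that $\Phi(1-\Phi)/\phi$ decreases on $(0,\infty)$. The derivative of the latter is $\omega/\phi$, where

$$\omega=x\Phi(1-\Phi)-\phi(2\Phi-1),\qquad\omega'=\Phi(1-\Phi)-2\phi^2,\qquad\omega''=\phi\,(4x\phi-2\Phi+1).$$

The last bracket vanishes at zero, has derivative $(2-4x^2)\phi$ and tends to $-1$, so it is positive and then negative. As $\omega'(0)<0=\omega'(\infty)$, the function $\omega'$ is negative and then positive. As $\omega(0)=\omega(\infty)=0$, it follows that $\omega<0$.

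Now let $b=A_{\rm S}/\kappa_{\rm S}-A_{\rm G}/\kappa_{\rm G}$. This function is symmetric about $1/2$, and the definition of $\kappa$ gives

$$\int_0^1\frac{b(u)}{u}\,\mathrm du=\int_0^1\frac{b(u)}{1-u}\,\mathrm du=0.\tag{6}$$

On $(0,1/2]$, $b''$ has the sign of the decreasing function $\kappa_{\rm S}/\kappa_{\rm G}-I_{\rm G}/I_{\rm S}$. Also $b(0)=0$, $b'(0+)=-\infty$ and $b'(1/2)=0$. Hence $b$ changes sign at most once on this interval, from negative to positive. By (6) it does change sign, say at $u_0<1/2$.

For the distributions of Step 1, $Q'$ is proportional to $1/(1-\lambda u)$ with $0\le\lambda<1$, and so $v(u)=u(1-u)Q'(u)$ is concave. Let $\ell$ be the linear function agreeing with $v$ at $u_0$ and $1-u_0$. Then $(v-\ell)b\ge0$, and (6) gives

$$\frac{T_{\rm S}}{\kappa_{\rm S}}-\frac{T_{\rm G}}{\kappa_{\rm G}}=\int_0^1bQ'\,\mathrm du=\int_0^1\frac{(v-\ell)b}{u(1-u)}\,\mathrm du\ge0.$$

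So (4) follows from Step 1.

*Step 3: reduction to log-affine densities.* Conditioning $\mu$ on $[-M,M]$ preserves log-concavity, and the resulting quantile functions converge to $Q$ in $L^2$ as $M\to\infty$. It therefore suffices to treat distributions on $[0,1]$.

The log-concave distributions on $[0,1]$, together with the point masses, form a weakly compact set (Borell, 1974), on which $\Psi=T-\kappa\sigma$ is continuous. Suppose the minimum of $\Psi$ is negative, and is attained at $\mu$. Then $\mu$ has a density $e^{-V}$ on an interval, with $V$ convex. By Steps 1 and 2, $V$ is not affine.

Choose a compact interval inside the support on which $V$ is not affine. Let $g_0$ equal $V$ on that interval, and continue it linearly on each side with the one-sided slopes from within the interval. Then $g_0$ is bounded and not affine, and both $g_0$ and $V-g_0$ are convex.

Let $\xi\sim\mu$. The functions $1,x,g_0$ are linearly independent, so some non-zero $g=c_0+c_1x+c_2g_0$ satisfies

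$$E\{g(\xi)\}=0,\qquad E\{(\xi-E\xi)^2g(\xi)\}=0.\tag{7}$$

After rescaling we may assume $0\le c_2\le1$, so that $g$ and $V-g$ are convex.

For small $\varepsilon$ of either sign, $(1+\varepsilon g)e^{-V}$ is the density of a distribution $\mu_\varepsilon$. It is log-concave because

$$V-\log(1+\varepsilon g)=(V-g)+\{g-\log(1+\varepsilon g)\},$$

and $z-\log(1+\varepsilon z)$ is convex and increasing on the range of $g$.

The distribution function of $\mu_\varepsilon$ is $F+\varepsilon D$, where $D(x)=E\{g(\xi);\xi\le x\}$. With $B=\sup|g|$, we have $|D|\le B\min(F,1-F)$. By (7), the variance of $\mu_\varepsilon$ is $\sigma^2-\varepsilon^2\Delta^2$, where $\Delta=E\{\xi g(\xi)\}=-\int D\,\mathrm dx$.

Let $R=\int D^2/I(F)\,\mathrm dx$, taken over the support, which is positive and finite. The Cauchy–Schwarz inequality and (5) give

$$\Delta^2\le R\sigma\sqrt J.\tag{8}$$

By concavity, $I(u)/u$ is non-increasing and $I(u)/(1-u)$ is non-decreasing. So for $\varepsilon>0$ we have $I(u)\le(1+B\varepsilon)I(F)$ whenever $|u-F|\le\varepsilon|D|$. Since $A''=-1/I$,

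$$A(F+\varepsilon D)+A(F-\varepsilon D)-2A(F)\le-\frac{\varepsilon^2D^2}{(1+B\varepsilon)I(F)}.$$

Integrating and applying (8),

$$\begin{aligned}\Psi(\mu_\varepsilon)+\Psi(\mu_{-\varepsilon})-2\Psi(\mu)&\le-\frac{\varepsilon^2R}{1+B\varepsilon}+2\kappa\{\sigma-(\sigma^2-\varepsilon^2\Delta^2)^{1/2}\}\\&\le-\varepsilon^2R\,(1-\kappa\sqrt J)+o(\varepsilon^2).\end{aligned}$$

By (5) this is negative for small $\varepsilon$, contradicting the minimality of $\mu$. □

The remaining additive methods are now easily dealt with.

**Proposition 1.** *Any two scores satisfy $\langle X,Y\rangle\ge\pi^2/6-1$, with equality for the pair $Y_{\rm F},Y_{\rm P}$. Every score satisfies $\langle X,Y_{\rm E}\rangle\ge\sqrt3/2$, with equality for $X=Y_{\rm F}$.*

*Proof.* By Theorem 1, each score makes an angle of at most $\arccos\rho$ with $Y_{\rm G}$. Hence $\langle X,Y\rangle\ge2\rho^2-1=\pi^2/6-1$. The identity $Y_{\rm F}+Y_{\rm P}=2\rho Y_{\rm G}$ gives the case of equality.

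For the second claim, let $\xi,\xi'$ be independent copies of $X(U)$ and put $Z=|\xi-\xi'|$. Then $\langle X,Y_{\rm E}\rangle=(\sqrt3/2)E(Z)$. The density of $Z$ is log-concave on $(0,\infty)$, so its hazard rate is non-decreasing. Therefore $2=E(Z^2)\le2\{E(Z)\}^2$, with equality when $\xi$ is exponential. □

The bound $E(Z)\ge1$ just used is the known ordering of the standard deviation and Gini's mean difference; see Mohammed (2026).

## 2.3 Power in Weighted and Unweighted Meta-Analyses

The next result converts correlations into power, with an error that is uniform over $\mathcal L$. Different studies may have different scores and strengths. Write $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Proposition 2.** *Let $p_i$ have density (3) with score $X_i$ and strength $dw_i$, where $d>0$, $w_i>0$ and $\sum_iw_i^2=1$. Let $Y_1,\ldots,Y_n$ be any scores, and put $r=\sum_iw_i^2\langle X_i,Y_i\rangle$ and $\delta=\max_iw_i$. The level $\alpha$ test that rejects for large $\sum_iw_iY_i(p_i)$ has power $\beta$ satisfying*

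$$|\beta-\Phi(rd-z_\alpha)|\le C_\alpha\delta.$$

*The constant depends only on $\alpha$, and is bounded on compact subsets of $(0,1)$.*

*Proof.* Every score satisfies $\mathrm{pr}\{|X(U)|>t\}\le e^{1-t}$ (Lovász and Vempala, 2007). Taylor expansion of (3) therefore gives an absolute constant $s_0>0$ such that, uniformly over scores $X,Y$ and $s\le s_0$,

$$\begin{gathered}\log E_0(e^{sX})=s^2/2+O(s^3),\qquad E_f(Y)=s\langle X,Y\rangle+O(s^2),\\\mathrm{var}_f(Y)=1+O(s),\qquad E_f|Y|^3=O(1).\end{gathered}\tag{9}$$

Here $E_0$ denotes expectation under $H_0$. By Proposition 1, we may reduce $s_0$ so that also $E_f(Y)\ge s/2$ and $1/2\le\mathrm{var}_f(Y)\le2$.

We may assume $\delta$ is small. Since $\sum_iw_i^3\le\delta$, the Berry–Esseen theorem shows that the critical value is $z_\alpha+O(\delta)$.

Suppose first that $d\delta\le s_0$. Under the alternative the statistic has mean $rd+O(d^2\delta)$ and variance $1+O(d\delta)$. A second application of the Berry–Esseen theorem gives $\beta=\Phi(t)+O(\delta)$, where

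$$t=rd-z_\alpha+O\{(1+d^2)\delta\}.$$

Both $t$ and $rd-z_\alpha$ exceed $d/4-O(1)$, so the decay of $\phi$ absorbs the factor $1+d^2$. This proves the claim in this case.

For $d>s_0/\delta$, note that $\beta$ is non-decreasing in $d$, because (3) has monotone likelihood ratio and the test is monotone. Both $\beta$ and $\Phi(rd-z_\alpha)$ are already $1-O(\delta)$ at $d=s_0/\delta$. □

Taking $Y_i=X_i$ gives the most powerful test, with power at most $\Phi(d-z_\alpha)+C_\alpha\delta$. Taking $Y_i=Y_{\rm G}$ and using Theorem 1, the weighted logit method has power at least

$$\Phi(\rho d-z_\alpha)-C_\alpha\delta.\tag{10}$$

For identically distributed studies, $\delta=n^{-1/2}$. If the studies are exponential families as in Example 2.1 with a common parameter $\theta$, the weights are proportional to the square roots of the null Fisher informations, and do not involve the unknown $\theta$.

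At $\alpha=0.05$, the largest value of $\Phi(d-z_\alpha)-\Phi(\rho d-z_\alpha)$ is about $0.074$. Up to $O(\delta)$, this is the most power that the logit method can lose against any log-concave alternative.

## 2.4 The Maximin Method

From now on all $f_i=f$. A *method* at level $\alpha$ is any sequence $\psi=(\psi_n)$ of tests $\psi_n:[0,1]^n\to[0,1]$ with $E_0(\psi_n)\le\alpha$. The tests need not be additive, symmetric, monotone or non-randomised.

For $\alpha<\gamma<1$, let $N_\psi(f,\gamma)$ be the least $N$ such that $E_f(\psi_n)\ge\gamma$ for all $n\ge N$, or infinity if there is none. Let $N_*(f,\gamma)$ be the same quantity for the oracle. The *guaranteed efficiency* of $\psi$ is

$$e(\psi)=\inf_{\alpha<\gamma<1}\ \lim_{s\to0}\ \inf_{f\in\mathcal L:\,s(f)\le s}\frac{N_*(f,\gamma)}{N_\psi(f,\gamma)}.$$

Write $G=(G_n)$ for George's method at level $\alpha$.

**Theorem 2.** *For every $\alpha\in(0,1)$, George's method has $e(G)=\pi^2/12$. Every method $\psi$ at level $\alpha$ has $e(\psi)\le\pi^2/12$. If equality holds, then $E_0|\psi_n-G_n|\to0$.*

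*Proof.* Consider the additive method with score $Y$, and let $f$ have score $X$ and strength $s$. Proposition 2 with $d=s\sqrt n$ gives, as $s\to0$ and uniformly in $X$ and $Y$,

$$s^2\langle X,Y\rangle^2N(f,\gamma)\to\{z_\alpha+\Phi^{-1}(\gamma)\}^2.\tag{11}$$

The oracle is the case $Y=X$. So the additive method has guaranteed efficiency $\inf_X\langle X,Y\rangle^2$, and Theorem 1 gives $e(G)=\rho^2$.

Now suppose $e(\psi)=r^2$ with $r\ge\rho$. Fix $d>0$, and let $f_n$ have strength $d/\sqrt n$ and score $X$, equal to $Y_{\rm F}$ or $Y_{\rm P}$. If $\alpha<\gamma<\Phi(rd-z_\alpha)$, then (11) for the oracle and the definition of $e(\psi)$ give $N_\psi(f_n,\gamma)\le n$ for large $n$. Hence

$$\liminf_nE_{f_n}(\psi_n)\ge\Phi(rd-z_\alpha).\tag{12}$$

Let $\Lambda_n=\prod_if_n(p_i)$ and $Z_n=n^{-1/2}\sum_iX(p_i)$. By (9), $E_0(\Lambda_n^2)\to e^{d^2}$ and $E_0(\Lambda_nZ_n)\to d$. Therefore

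$$E_0(\Lambda_n-1-dZ_n)^2\to e^{d^2}-1-d^2.\tag{13}$$

Write $Z_{n,\rm F}$, $Z_{n,\rm P}$ and $Z_{n,\rm G}$ for the standardised statistics of Fisher, Pearson and George. Take any subsequence along which

$$E_0(\psi_n)\to\alpha',\qquad E_0(\psi_nZ_{n,\rm F})\to a_{\rm F},\qquad E_0(\psi_nZ_{n,\rm P})\to a_{\rm P}.$$

By (12) and (13), each $a\in\{a_{\rm F},a_{\rm P}\}$ satisfies, as $d\to0$,

$$\alpha'+da\ge\Phi(rd-z_\alpha)-O(d^2)=\alpha+rd\,\phi(z_\alpha)-O(d^2).$$

Since $\alpha'\le\alpha$, it follows that $\alpha'=\alpha$ and $a\ge r\phi(z_\alpha)$. As $Z_{n,\rm G}=(Z_{n,\rm F}+Z_{n,\rm P})/(2\rho)$, along the subsequence

$$\lim E_0(\psi_nZ_{n,\rm G})\ge(r/\rho)\phi(z_\alpha).$$

The test $G_n$ rejects when $Z_{n,\rm G}>c_n$, where $c_n\to z_\alpha$, and $E_0(G_nZ_{n,\rm G})\to\phi(z_\alpha)$. Consequently

$$0\le E_0\{|G_n-\psi_n|\,|Z_{n,\rm G}-c_n|\}=E_0\{(G_n-\psi_n)(Z_{n,\rm G}-c_n)\}\le(1-r/\rho)\phi(z_\alpha)+o(1).$$

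This forces $r=\rho$. Because $Z_{n,\rm G}$ has a continuous limiting distribution, it also forces $E_0|G_n-\psi_n|\to0$ along the subsequence. Every subsequence contains a further subsequence of this kind, so the convergence holds for the full sequence. □

Theorem 1, Proposition 1 and (11) give the exact guarantees of the other additive methods. Tippett's method has power $1-(1-\alpha)^{1+s}$ against $\mathrm{Beta}(1,1+s)$ for every $n$, so its guarantee is zero. Table 1 collects these values. For the additive methods, its last column is $\max_d\{\Phi(d-z_\alpha)-\Phi(d\sqrt e-z_\alpha)\}$, evaluated numerically, where $e$ is the guaranteed efficiency.

Table 1: Exact guarantees over the log-concave alternatives.

| Method | Guaranteed efficiency | Worst ratio of numbers of studies | Worst limiting loss of power at $\alpha=0.05$ |
|---|---|---|---|
| George | $\pi^2/12\approx0.822$ | 1.22 | 0.07 |
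| Stouffer | $\kappa_{\rm S}^2\approx0.816$ | 1.23 | 0.08 |
| Edgington | $3/4$ | 1.33 | 0.11 |
| Fisher, Pearson | $(\pi^2/6-1)^2\approx0.416$ | 2.40 | 0.32 |
| Tippett | $0$ | $\infty$ | 0.95 |

Stouffer's method is thus very nearly maximin. The ordering of the first four rows by robustness agrees with the simulations of Heard and Rubin-Delanchy (2018).

## 2.5 Small Levels and Strong Effects

Theorem 2 fixes the level and lets the effects become weak. The next result removes the first restriction without loss, and the second at the cost of a constant. The dependence of $N_G$ and $N_*$ on $f$, $\alpha$ and $\gamma$ is suppressed.

**Theorem 3.** *Fix $0<\alpha_0<\gamma<1$.*

*(a) As $s\to0$, the supremum of $N_G/N_*$ over all $\alpha\le\alpha_0$ and all $f\in\mathcal L$ with $s(f)\le s$ tends to $12/\pi^2$.*

*(b) There is a constant $C$, depending only on $\alpha_0$ and $\gamma$, such that $N_G\le CN_*$ for every $\alpha\le\alpha_0$ and every $f\in\mathcal L$.*

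*Proof.* Write $Y=Y_{\rm G}$ and $L=\log(1/\alpha)$.

(a) The limit (11) is uniform for $\alpha$ in compact subsets of $(0,\alpha_0]$. It therefore suffices to prove the upper bound along sequences with $s\to0$ and $\alpha\to0$. Fix $\eta\in(0,1)$, and put $r=\langle X,Y\rangle\ge\rho$ and $t=(1-\eta)rs$.

Suppose $n\ge2L/\{(1-\eta)^3r^2s^2\}$. By Chernoff's bound and (9), eventually

$$\mathrm{pr}_0\Big\{\sum_iY(p_i)>nt\Big\}\le\exp[-nt^2\{1+O(s)\}/2]\le\alpha.$$

By Chebyshev's inequality, the same event has probability $1-O\{1/(\eta^2L)\}$ under $f$. So eventually $N_G\le1+2L/\{(1-\eta)^3\rho^2s^2\}$.

Now take $n=\lfloor2(1-\eta)^2L/s^2\rfloor$. Under $f$, the log-likelihood ratio has mean $(1-\eta)^2L\{1+o(1)\}$ and variance $O(L)$. It is thus below $(1-\eta)L$ with probability tending to one. Every level $\alpha$ test then has power at most $\alpha e^{(1-\eta)L}+o(1)$, which tends to zero. Hence $N_*>n$, and $\limsup N_G/N_*\le(1-\eta)^{-5}\rho^{-2}$. Let $\eta\to0$.

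(b) By (a), it suffices to consider $s(f)\ge s_1$ for some fixed $s_1\in(0,s_0]$. Below, $c$ and $C$ denote positive constants depending only on $s_1$ and $\gamma$. Put $K=\int f\log f$ and $m=E_f(Y)$.

Monotone likelihood ratio gives $m\ge s_1/2$. Since $f$ is non-increasing, $pf(p)\le1$ and $E_f\{-\log(1-p)\}\le1$, so also $2\rho m\ge K-1$. Together these give

$$m\ge c(1+K).\tag{14}$$

To bound the variance, let $F_1$ be the distribution function of $f$. Under $f$, the variable $V=F_1(p)$ is uniform. With $l=\log(f\circ F_1^{-1})$ we have $p=\int_0^Ve^{-l}$, so Jensen's inequality gives

$$0\le-\log p\le-\log V+V^{-1}\int_0^V|l|.$$

By Hardy's inequality, the right side has $L^2$ norm at most $\sqrt2+2\|l\|_2$. The distribution of $l(V)=\log f(p)$ is an exponential tilt of a log-concave distribution, and so is log-concave. For such variables the $L^2$ norm is at most an absolute constant times the $L^1$ norm (Borell, 1974). Moreover $E\{e^{-l(V)}\}=1$, so $\|l\|_1\le K+2$. Finally $E_f\{\log^2(1-p)\}\le2$. With (14), these bounds give $\mathrm{var}_f(Y)\le Cm^2$, and hence

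$$\mathrm{pr}_f\Big\{\sum_iY(p_i)>nm/2\Big\}\ge1-C/n.$$

Fix $\lambda>0$ so small that $\log E_0(e^{\lambda Y})\le\lambda s_1/8$, which is at most $\lambda m/4$. Under $H_0$ the same event has probability at most $\exp(-n\lambda m/4)$. Using (14) again,

$$N_G\le C\{1+L/(1+K)\}.$$

On the other hand, the data-processing inequality for Kullback–Leibler divergence gives $N_*K\ge\gamma L-\log2$. Thus $L/(1+K)\le N_*/\gamma$, which completes the proof. □

# 3 Example: Meta-analysis of t-, Chi-squared and F-tests

The $p$-values from normal-theory tests need not have the exact form (3), and a meta-analysis may mix several kinds of study. For weak effects only the first-order behaviour of the alternative matters, and the guarantee carries over.

**Proposition 3.** *Suppose $f_\theta^{1/2}=1+\theta h/2+o(\theta)$ in $L^2[0,1]$ as $\theta\downarrow0$, where $h=\sum_{j=1}^kc_jX_j$ for scores $X_j$ and constants $c_j>0$. Then the Pitman efficiency of George's method relative to the likelihood ratio test is at least $\pi^2/12$.*

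*Proof.* Take $\theta=t/\sqrt n$. By local asymptotic normality and Le Cam's third lemma (van der Vaart, 1998, Chapters 6 and 7), the two limiting powers are $\Phi(t\langle h,Y_{\rm G}\rangle-z_\alpha)$ and $\Phi(t\|h\|_2-z_\alpha)$. Theorem 1 and the triangle inequality give $\langle h,Y_{\rm G}\rangle\ge\rho\sum_jc_j\ge\rho\|h\|_2$. □

For a one-sided t-test on $\nu$ degrees of freedom, $h$ is affine in $t/(\nu+t^2)^{1/2}$, which under $H_0$ is a rescaled $\mathrm{Beta}(\nu/2,\nu/2)$ variable. For a chi-squared test on $\nu$ degrees of freedom against a noncentral alternative, $h$ is affine in the statistic itself. For an F-test against a noncentral alternative or a change of variance ratio, $h$ is affine in $\nu_1F/(\nu_1F+\nu_2)$, which is $\mathrm{Beta}(\nu_1/2,\nu_2/2)$.

All these distributions are log-concave when the degrees of freedom are at least two, so the 82% guarantee holds for each test. Because $h$ may be a sum, it also holds when each study is drawn at random from a finite collection of such designs, with unequal effects and with some studies null. The comparison is then with the test that knows the resulting mixture density.

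The results have three limits. First, they do not cover two-sided z- and t-tests, whose null distributions of $h$ are not log-concave, nor discrete or dependent $p$-values, nor a few strong effects among many null studies. Second, the optimality in Theorem 2 concerns a guarantee that holds at every power. A non-additive method may do better at one prescribed power, although it must then do worse at another. Third, the best constant in Theorem 3(b) is not determined here.
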